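\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\st}{\ :\ }
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\LorFact}{LorFact}
\DeclareMathOperator{\EB}{EB}
\DeclareMathOperator{\PSD}{\mathsf{PSD}}
\DeclareMathOperator{\face}{face}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

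\title{Lorentz factorization characterizes symmetric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pair of proper cones has the Lorentz factorization property (LFP) when each positive map between them is a sum of maps factoring positively through Lorentz cones. Aubrun, La Piana and M\"uller-Hermes proved that the square-based cone $\CC_\square$ forms such a pair with every symmetric cone. They asked whether it does so with any other cone, and ruled out strictly convex cones and cones of dimension at most $5$. We settle the question: $(\CC_\square,\CC)$ has the LFP if and only if $\CC$ is symmetric. We then determine all pairs with the LFP in which one cone is polyhedral and the other is arbitrary. Apart from the trivial pairs, the polyhedral cone must be a direct sum of square-based cones and half-lines, and the other cone must be symmetric. The proofs rest on a new order-theoretic characterization of symmetric cones in terms of Schur complements. As an application, we characterize symmetric cones by a property of incompatible measurements.
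\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\CC_1\subseteq V_1$ and $\CC_2\subseteq V_2$ be proper cones, that is, closed convex cones with non-empty interior and containing no line, in finite-dimensional real vector spaces. A linear map from $V_1$ to $V_2$ is \emph{positive} if it sends $\CC_1$ into $\CC_2$, and such maps form a proper cone $\Pos(\CC_1,\CC_2)$. A cone is \emph{Lorentzian} if, for some $n\geq1$, it is linearly isomorphic to
\[ \LL_n=\{(t,\xi)\in\R\times\R^{n-1}\st t\geq\|\xi\|_2\}. \]
We call a positive map \emph{elementary} if it equals $\beta\alpha$ with $\alpha\in\Pos(\CC_1,\LL)$, $\beta\in\Pos(\LL,\CC_2)$ and $\LL$ Lorentzian. Finite sums of elementary maps form the closed cone $\LorFact(\CC_1,\CC_2)$ studied in~\cite{AM23,LM25}. Following Aubrun, La Piana and M\"uller-Hermes~\cite{ALM26}, the pair $(\CC_1,\CC_2)$ has the \emph{Lorentz factorization property} (LFP) if
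\[ \LorFact(\CC_1,\CC_2)=\Pos(\CC_1,\CC_2). \]

This notion is a conic counterpart of factorization through Hilbert spaces. It is relevant to quantum information theory because it forces every entanglement-annihilating map from $\CC_2$ to $\CC_1$ to be entanglement-breaking~\cite{AM23}.

The LFP holds for trivial reasons when one of the cones is a direct sum of Lorentzian cones, for instance when it is \emph{classical}, i.e., isomorphic to $\R_+^n$. The non-trivial examples found in~\cite{ALM26} involve the cone $\CC_\square\subseteq\R^3$ over a square: the pair $(\CC_\square,\CC)$ has the LFP for every \emph{symmetric} (i.e., self-dual and homogeneous) cone~$\CC$. Whether any other cone $\CC$ has this property is left open in~\cite{ALM26}. It is shown there that no other example is polyhedral, strictly convex, or of dimension at most~$5$ \cite[Theorems 2, 4 and 5]{ALM26}. We are not aware of further progress on the question.

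\subsection*{Main results}

Our first theorem answers this question with no restriction on the cone. It also shows that replacing the square by another polytope, other than a simplex, gives no new cone.

\begin{thm}\label{thm:square}
For a proper cone $\CC$, the following are equivalent.
\begin{enumerate}
\item The pair $(\CC_\square,\CC)$ has the LFP.
\item The pair $(\PP,\CC)$ has the LFP for some non-classical proper polyhedral cone~$\PP$.
\item The cone $\CC$ is symmetric.
\end{enumerate}
\end{thm}

The implication $(3)\Rightarrow(1)$ is \cite[Theorem 3]{ALM26}, and our contribution is $(2)\Rightarrow(3)$. Polyhedral symmetric cones are classical and strictly convex symmetric cones are Lorentzian, so this implication contains the three partial converses mentioned above.

The proof goes through two properties of the order on $\CC$, defined by $x\leq y$ if $y-x\in\CC$. We say that a proper cone $\CC$ has
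\begin{itemize}
\item the \emph{shorting property} if, for every $e\in\CC$ and every face $F$ of $\CC$, the set $\{x\in F\st x\leq e\}$ has a greatest element, which we denote by $e_F$;
\item the \emph{ball property} if the face generated by any two extremal elements is Lorentzian.
\end{itemize}
For positive semidefinite matrices, $e_F$ is a Schur complement, also known as the shorted operator of Krein and Anderson--Trapp (see~\cite{AT75}). The second property is the Hilbert ball property, one of the axioms in the description of Jordan state spaces by Alfsen and Shultz~\cite{AS78}.

\begin{thm}\label{thm:order}
A proper cone is symmetric if and only if it has both the shorting property and the ball property.
\end{thm}

Note that no inner product or group action is assumed. We construct the inversion map of the Jordan algebra directly from the order, and conclude by Walsh's theorem on gauge-reversing maps~\cite{Wal18}.

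It remains to decide which polyhedral cones can occur in Theorem~\ref{thm:square}. We call a cone \emph{tame} if it is isomorphic to a direct sum of copies of $\CC_\square$ and $\R_+$. Our last main result lists all pairs with the LFP having a polyhedral member.

\begin{thm}\label{thm:classification}
Let $\PP$ and $\CC$ be proper cones, with $\PP$ polyhedral. The pair $(\PP,\CC)$ has the LFP if and only if at least one of the following holds.
\begin{enumerate}
\item The cone $\PP$ is classical.
\item The cone $\CC$ is a direct sum of Lorentzian cones.
\item The cone $\PP$ is tame and the cone $\CC$ is symmetric.
\end{enumerate}
The same criterion applies to the pair $(\CC,\PP)$.
\end{thm}

For example, the cone over a pentagon, a cube or an octahedron belongs only to trivial pairs with the LFP. Theorems~\ref{thm:square} and~\ref{thm:order} are proved in Section~\ref{sec:symmetric}, and Theorem~\ref{thm:classification} in Section~\ref{sec:polyhedral}. Section~\ref{sec:application} translates Theorem~\ref{thm:square} into a statement about measurements.

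\section{Preliminaries}

This section fixes notation and states the results that we import.

\subsection{Faces and polyhedral cones}

A \emph{face} of a proper cone $\CC$ is a convex subcone $F$ such that $0\leq y\leq x$ and $x\in F$ imply $y\in F$. It is a proper cone in its span. The face generated by $x\in\CC$ is
\[ \face(x)=\{y\in\CC\st y\leq\lambda x\text{ for some }\lambda>0\}, \]
and it equals $\CC$ exactly when $x\in\inter(\CC)$. A face is \emph{maximal} if it is maximal among the faces different from $\CC$. We write $\Ext(\CC)$ for the set of \emph{extremal} elements, i.e., non-zero $x\in\CC$ with $\face(x)=\R_+x$. Each element of $\CC$ is a finite sum of extremal elements. The cone is \emph{strictly convex} if all its non-zero boundary points are extremal.

For a polyhedral cone $\PP\subseteq V$ we use the vocabulary of a polytope forming its base. Thus a \emph{$k$-face} is a face of linear dimension $k+1$, and two faces are \emph{disjoint} if they intersect in $\{0\}$. A \emph{vertex} is an extremal ray, which we identify with a chosen generator. Every face has the form $\PP\cap\ker f$ for some $f$ in the dual cone $\PP^*$, and we say that $f$ \emph{exposes} it. The functionals exposing facets are the extremal elements of $\PP^*$. The \emph{vertex figure} $\PP/v$ is the image of $\PP$ in $V/\R v$. Its $k$-faces correspond to the $(k+1)$-faces of $\PP$ containing $v$.

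\subsection{Retracts and Lorentz factorizations}

A cone $\CC'$ is a \emph{retract} of $\CC$ if the identity of $\CC'$ factors through $\CC$ by positive maps. Direct summands are retracts, and so are the faces and vertex figures of a polyhedral cone \cite[Proposition 6.16]{dB20}. We use the following known facts.

\begin{prop}\label{prop:known}
Let $\CC$, $\CC_1$ and $\CC_2$ be proper cones.
\begin{enumerate}
\item[(i)] If $(\CC_1,\CC_2)$ has the LFP, then so do $(\CC_2^*,\CC_1^*)$ and $(\CC_1',\CC_2')$, where $\CC_i'$ is any retract of $\CC_i$.
\item[(ii)] If $(\CC_1,\CC_2)$ has the LFP and $T$ is extremal in $\Pos(\CC_1,\CC_2)$, then there is a Lorentzian cone $\LL$ spanning the range of $T$ with $T(\CC_1)\subseteq\LL\subseteq\CC_2$.
\item[(iii)] If $\CC$ is polyhedral and non-classical, then it has a $3$-dimensional non-classical polyhedral retract.
\item[(iv)] If $\CC$ is symmetric, then $(\CC_\square,\CC)$ has the LFP.
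\end{enumerate}
\end{prop}

These are, in order, Proposition 14, Lemma 15, Lemma 7 and Theorem 3 of~\cite{ALM26}. Statement (iii) originates in~\cite{ALP19}.

A positive map is \emph{entanglement-breaking} if it is a sum of maps $x\mapsto f(x)z$ with $f\in\CC_1^*$ and $z\in\CC_2$. Every positive map of rank at most $2$ is entanglement-breaking, because its range intersects $\CC_2$ in a classical cone.

\subsection{Symmetric cones and gauge-reversing maps}

Every symmetric cone is a direct sum of Lorentzian cones and of cones $\PSD_n(\mathbf K)$ of positive semidefinite matrices with $n\geq3$. Here $\mathbf K$ denotes the reals, the complex numbers, the quaternions or, for $n=3$ only, the octonions (see \cite[Chapter V]{FK94}).

\begin{lem}\label{lem:psd-retract}
If a symmetric cone is not a direct sum of Lorentzian cones, then it has $\PSD_3(\R)$ as a retract.
\end{lem}

\begin{proof}
It suffices to treat $\PSD_n(\mathbf K)$ with $n\geq3$. Let $j$ embed the real symmetric $3\times3$ matrices in the upper left corner. This map is positive and isometric for the trace inner products. Both cones are self-dual for these inner products, so $j^*$ is positive, and $j^*j$ is the identity.
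\end{proof}

The \emph{gauge} of a proper cone $\CC$ is defined for $x\in\CC$ and $e\in\inter(\CC)$ by
\[ M(x/e)=\inf\{\lambda>0\st x\leq\lambda e\}. \]
For $x\neq0$, it is the unique $\lambda>0$ with $\lambda e-x\in\partial\CC$. \emph{Thompson's metric}
\[ d(e,e')=\log\max\{M(e/e'),M(e'/e)\} \]
is a complete metric on $\inter(\CC)$ inducing the usual topology~\cite{Tho63}. A map $\iota:\inter(\CC)\to\inter(\CC')$ is \emph{gauge-reversing} if $M(\iota(e')/\iota(e))=M(e/e')$ for all $e,e'$.

\begin{thm}[Walsh {\cite[Theorem 1.1 and Corollary 1.2]{Wal18}}]\label{thm:walsh}
If there is a gauge-reversing bijection between the interiors of two proper cones, then the cones are isomorphic and symmetric.
\end{thm}

\section{LFP pairs and the shorting property}\label{sec:symmetric}

\subsection{General consequences of shorting}

The shorting property is clearly inherited by faces. The next lemma records what it implies about the facial structure.

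\begin{lem}\label{lem:shorting}
Let $\CC$ be a proper cone with the shorting property.
\begin{enumerate}
\item[(i)] If $F$ and $G$ are faces with $F\cap G=\{0\}$, then $(x+y)_F=x$ for all $x\in F$ and $y\in G$.
\item[(ii)] If $x,y\in\Ext(\CC)$, then $\face(x+y)$ is strictly convex.
\item[(iii)] If $G$ is a maximal face and $e\in\inter(\CC)$, then $e-e_G\in\Ext(\CC)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The element $z=(x+y)_F-x$ satisfies $0\leq z\leq(x+y)_F$ and $z\leq y$. Hence $z\in F\cap G$.

(ii) We may assume that $x$ and $y$ are not collinear and that $\CC=\face(x+y)$. Let $F\neq\CC$ be a face containing $x$, so that $y\notin F$. Any $z\in F$ satisfies $z\leq\lambda x+\lambda y$ for some $\lambda>0$, and (i) gives $z\leq\lambda x$. Thus $F=\R_+x$, and $\R_+x$ is a maximal face. If $x'$ is extremal and not collinear with $x$, it follows that $\face(x'+x)=\CC$, and the same argument shows that $\R_+x'$ is maximal. Since all extremal rays are maximal faces, $\CC$ is strictly convex.

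(iii) Let $F=\face(e-e_G)$, which is non-zero as $e\notin G$. If $z\in F\cap G$, then $e_G+\varepsilon z\leq e$ for small $\varepsilon>0$, and so $z=0$ by the definition of $e_G$. Choose $x\in\Ext(F)$ and $y\in\relint(G)$. Maximality of $G$ gives $x+y\in\inter(\CC)$. Any $z\in F$ therefore satisfies $z\leq\lambda x+\lambda y$ for some $\lambda>0$, and then $z\leq\lambda x$ by (i). Hence $F=\R_+x$.
\end{proof}

\subsection{The faces of \texorpdfstring{$\CC$}{C} when \texorpdfstring{$(\PP,\CC)$}{(P,C)} has the LFP}

We now derive the shorting property and the ball property from the LFP. The first proof develops an idea from \cite[Lemmas 16 and 17]{ALM26}: a face containing two points of an ellipse in $\CC$ contains the whole ellipse.

\begin{prop}\label{prop:LFP-shorting}
Let $\PP$ be a non-classical proper polyhedral cone. If $(\PP,\CC)$ has the LFP, then $\CC$ has the shorting property.
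\end{prop}

\begin{proof}
By Proposition~\ref{prop:known}, we may assume that $\PP$ is the cone over a polygon with at least four vertices. Choose disjoint edges $\cone\{v_1,v_2\}$ and $\cone\{v_3,v_4\}$, exposed by $g$ and $f$ respectively, and rescale so that $f(v_1)=f(v_2)=1$. Let $h$ be a linear functional with $h(v_1)=0$ and $h(v_2)=1$.

Fix a face $F$ of $\CC$ and $e\in\CC$, and let $D=\{x\in F\st x\leq e\}$. We claim that any $x,y\in D$ have a common upper bound in $D$. Choose $u\in\relint(F)$ and define
\[ T(v)=f(v)(e-x)+h(v)(x-y)+Ng(v)u. \]
Then $T(v_1)=e-x$ and $T(v_2)=e-y$. At each of the other vertices we have $g(v)>0$, so $h(v)(x-y)+Ng(v)u\in F$ once $N$ is large. For such $N$, the map $T$ is positive and sends $v_3$ and $v_4$ into $F$.

Write $T$ as a sum of elementary maps, and let $S=\beta\alpha$ be one of them, factoring through the Lorentzian cone $\LL$. As $F$ is a face, $S(v_3+v_4)\in F$. If $\alpha(v_3+v_4)\in\inter(\LL)$, then $\beta(\LL)\subseteq F$ and hence $S(\PP)\subseteq F$. Otherwise $\alpha(v_3)$ and $\alpha(v_4)$ are linearly dependent, by strict convexity of $\LL$. In that case $S$ has rank at most $2$, so it is a sum of maps $v\mapsto\ell(v)z$ with $\ell\in\PP^*$ and $z\in\CC$. For each of these, either $z\in F$, or $\ell$ vanishes at $v_3$ and $v_4$ and is a non-negative multiple of $f$. Collecting terms, we obtain
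\[ T(v)=T'(v)+f(v)w,\qquad\text{with } T'(\PP)\subseteq F\text{ and }w\in\CC. \]
Evaluating at $v_1$ and $v_2$ gives
\[ e-w=x+T'(v_1)=y+T'(v_2). \]
This element belongs to $D$ and dominates $x$ and $y$, which proves the claim.

Finally, let $x$ maximize a functional from $\inter(\CC^*)$ on the compact set $D$. For $y\in D$, a common upper bound of $x$ and $y$ in $D$ must equal $x$. Hence $x$ is the greatest element of $D$.
\end{proof}

For $\PP=\CC_\square$, the next statement is \cite[Proposition 21]{ALM26}. We adapt the argument with inscribed ellipses from \cite[Section 4.1]{ALM26} to an arbitrary polygon.

\begin{prop}\label{prop:LFP-ball}
Let $\PP$ be a non-classical proper polyhedral cone. If $(\PP,\CC)$ has the LFP, then $\CC$ has the ball property.
\end{prop}

\begin{proof}
Again we may assume that $\PP$ is $3$-dimensional. Let $F$ be a face generated by two extremal elements. It is strictly convex by Proposition~\ref{prop:LFP-shorting} and Lemma~\ref{lem:shorting}, and we may assume that $\dim(F)\geq3$. A convex body is an ellipsoid if all its planar sections through interior points are ellipses \cite[p.~91]{Bus55}. It is therefore enough to show that $K=F\cap W$ is Lorentzian whenever $W\subseteq\spn(F)$ is a $3$-dimensional subspace meeting $\relint(F)$. Below, the boundary and interior of $K$ are taken in $W$. Non-zero points of $\partial K$ are extremal in $F$, hence in $\CC$.

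Let $p_1,p_2,p_3\in\partial K$ be pairwise non-collinear. They form a basis of $W$ by strict convexity. We first show that they lie in a Lorentzian cone contained in $K$. Let $v_1,v_2,v_3$ be consecutive vertices of $\PP$. Every other vertex has the form
\begin{equation}\label{eq:vertex}
v=c_1v_1-c_2v_2+c_3v_3\qquad\text{with }c_1,c_2,c_3>0.
\end{equation}
For $t\geq0$, let $T_t$ be the linear map sending $v_1,v_2,v_3$ to $p_1,tp_2,p_3$. It sends the vertices~\eqref{eq:vertex} into $\inter(K)$ when $t=0$, and outside $K$ when $t$ is large. Hence there is $t>0$ such that $T=T_t$ is positive and $T(v_4)\in\partial K$ for some fourth vertex $v_4$. Since $T$ is injective, $T(v_1),\dots,T(v_4)$ are all extremal in $\CC$. If $S$ and $T-S$ are positive, then $S(v_i)=\lambda_iT(v_i)$ for $1\leq i\leq4$, and~\eqref{eq:vertex} forces the $\lambda_i$ to be equal. Thus $T$ is extremal in $\Pos(\PP,\CC)$. Proposition~\ref{prop:known}(ii) now gives a Lorentzian cone $\LL$ with $p_1,p_2,p_3\in\LL\subseteq K$.

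Now fix $p_1$ and $p_3$, choose a supporting plane of $K$ at each, and let $r$ span the intersection of the two planes. By strict convexity, $p_1,p_3,r$ is a basis of $W$. A $3$-dimensional Lorentzian subcone of $K$ containing $p_1$ and $p_3$ is tangent to both planes. For its quadratic form, $p_1$ and $p_3$ are thus isotropic and orthogonal to $r$, so the subcone equals
\[ \LL(c)=\{\xi p_1+\eta p_3+\zeta r\st \xi,\eta\geq0,\ \zeta^2\leq c\,\xi\eta\} \]
for some $c>0$. These cones increase with $c$. As $K$ is closed and contains no line, there is a largest $c$ with $\LL(c)\subseteq K$. By the previous paragraph this cone contains $\partial K$, so it equals $K$.
\end{proof}

\subsection{An extension lemma}

The following lemma is the key step. It shows that, under the shorting property, linearity can be tested on the faces generated by two extremal elements.

\begin{lem}\label{lem:extension}
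Let $\CC\subseteq V$ be a proper cone with the shorting property, and let $\varphi:\Ext(\CC)\to\R$. Suppose that for all $x,y\in\Ext(\CC)$ the function $\varphi$ agrees with a linear functional on $\Ext(\face(x+y))$. Then $\varphi$ extends uniquely to a linear functional on $V$.
\end{lem}

\begin{proof}
Uniqueness holds because $\Ext(\CC)$ spans $V$. We prove existence by induction on the dimension. There is nothing to do if $\CC=\face(x+y)$ for some extremal $x,y$, which covers dimensions $1$ and $2$. So assume that this is not the case.

By induction, for each face $F\neq\CC$ there is a linear functional $\varphi_F$ on $\spn(F)$ agreeing with $\varphi$ on $\Ext(F)$. By uniqueness, $\varphi_F$ and $\varphi_G$ agree on $F\cap G$. Together these functionals extend $\varphi$ to a positively homogeneous function on $\partial\CC$ satisfying
\begin{equation}\label{eq:additive}
\varphi(z+z')=\varphi(z)+\varphi(z')\qquad\text{whenever }z,z'\in\CC\text{ and }z+z'\in\partial\CC.
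\end{equation}
For $e\in\inter(\CC)$ and $x\in\Ext(\CC)$, let $t$ be the largest number with $tx\leq e$. Then $e-tx\in\partial\CC$, and we may set
\[ \psi_x(e)=t\varphi(x)+\varphi(e-tx). \]

We claim that $\psi_x(e)$ does not depend on $x$. Let $y\in\Ext(\CC)$ and $F=\face(x+y)$. Since $tx\in F$ and $tx\leq e$, we have $tx\leq e_F$. We can therefore apply~\eqref{eq:additive} to the two boundary points
\[ e-tx=(e_F-tx)+(e-e_F)\qquad\text{and}\qquad e_F=tx+(e_F-tx). \]
This yields $\psi_x(e)=\varphi(e_F)+\varphi(e-e_F)$. The right-hand side is symmetric in $x$ and $y$, so the claim follows, and we write $\psi(e)$ for the common value.

Replacing $e$ by $e+x$ in the definition of $\psi_x$ replaces $t$ by $t+1$. Hence $\psi(e+x)=\psi(e)+\varphi(x)$ for all $e\in\inter(\CC)$ and $x\in\Ext(\CC)$. Iterating, we get
\[ \psi(e+x_1+\dots+x_k)-\psi(e)=\varphi(x_1)+\dots+\varphi(x_k) \]
for all extremal $x_1,\dots,x_k$. For fixed $e$, the function $z\mapsto\psi(e+z)-\psi(e)$ is thus additive and positively homogeneous on $\CC$, and agrees with $\varphi$ on $\Ext(\CC)$. It extends linearly to $V=\CC-\CC$.
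\end{proof}

\subsection{Proofs of Theorem \ref{thm:square} and Theorem \ref{thm:order}}

If $e$ is a positive definite matrix and $x$ is positive semidefinite of rank one, then $M(x/e)=\tr(e^{-1}x)$. We use this formula to define an inverse in the general setting.

\begin{proof}[Proof of Theorem \ref{thm:order}]
A symmetric cone has both properties by Proposition~\ref{prop:known}(iv) and Propositions~\ref{prop:LFP-shorting} and~\ref{prop:LFP-ball}. Conversely, let $\CC\subseteq V$ have both properties.

\smallskip
\emph{Step 1: Construction of the inverse.} Fix $e\in\inter(\CC)$, and let $F$ be a face generated by two extremal elements. The element $e_F$ dominates a positive multiple of each element of $F$, so $e_F\in\relint(F)$. For $x\in F$ and $\lambda>0$, we have $x\leq\lambda e$ if and only if $x\leq\lambda e_F$. Since $F$ is Lorentzian and Lorentz cones are homogeneous, we may identify $F$ with $\LL_n$ so that $e_F=(1,0)$. For an extremal element $x=(t,\xi)$ of $F$ we then find
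\[ M(x/e)=t+\|\xi\|_2=\begin{cases}2t&\text{if }n\geq2,\\ t&\text{if }n=1.\end{cases} \]
So the function $x\mapsto M(x/e)$ satisfies the hypothesis of Lemma~\ref{lem:extension}, and there is a unique $\iota(e)\in V^*$ such that
\begin{equation}\label{eq:iota}
\langle\iota(e),x\rangle=M(x/e)\qquad\text{for all }x\in\Ext(\CC).
\end{equation}
This functional is strictly positive on $\CC\setminus\{0\}$. We have thus defined a map $\iota:\inter(\CC)\to\inter(\CC^*)$, which satisfies $\iota(\lambda e)=\lambda^{-1}\iota(e)$ for $\lambda>0$.

\smallskip
\emph{Step 2: The map $\iota$ is gauge-reversing.} Let $e,e'\in\inter(\CC)$ and $\lambda=M(e/e')$. From $e\leq\lambda e'$ we get $M(x/e')\leq\lambda M(x/e)$ for all $x\in\CC$. Hence $\iota(e')\leq\lambda\iota(e)$ by~\eqref{eq:iota}.

To see that $\lambda$ is optimal, let $G$ be a maximal face containing the boundary point $\lambda e'-e$. By Lemma~\ref{lem:shorting}(iii), the element $x=e-e_G$ is extremal. Both
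\[ e-x=e_G\qquad\text{and}\qquad\lambda e'-x=(\lambda e'-e)+e_G \]
lie in $G\subseteq\partial\CC$. Therefore $\langle\iota(e),x\rangle=1$ and $\langle\iota(e'),x\rangle=\lambda$. This shows that $M(\iota(e')/\iota(e))=\lambda$.

\smallskip
\emph{Step 3: The map $\iota$ is bijective.} We argue as in \cite[Section 3]{Wal18}. By Step 2, $\iota$ is an isometry for Thompson's metrics, so it is injective and continuous. As $\dim(V)=\dim(V^*)$, its image is open by invariance of domain. The image is also complete, hence closed in $\inter(\CC^*)$. By connectedness it is all of $\inter(\CC^*)$.

\smallskip
Theorem~\ref{thm:walsh} now shows that $\CC$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
The implication $(1)\Rightarrow(2)$ is trivial, and $(3)\Rightarrow(1)$ is Proposition~\ref{prop:known}(iv). If (2) holds, then $\CC$ has the shorting and ball properties by Propositions~\ref{prop:LFP-shorting} and~\ref{prop:LFP-ball}, so it is symmetric by Theorem~\ref{thm:order}.
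\end{proof}

\section{LFP pairs with a polyhedral cone}\label{sec:polyhedral}

In view of Theorem~\ref{thm:square} and Lemma~\ref{lem:psd-retract}, we need to find the polyhedral cones $\PP$ for which $(\PP,\PSD_3(\R))$ has the LFP. We exhibit three obstructions, and then show that only tame cones avoid them all.

\subsection{Three obstructions}

Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the canonical basis of $\R^3$, and let $E_{ii}=\epsilon_i\epsilon_i^{\mathsf T}$. We view $S\in\Pos(\PP,\PSD_3(\R))$ as a symmetric matrix of linear functionals $S_{ij}$. All three obstructions come from the smoothness of Lorentz cones, in the following form.

\begin{lem}\label{lem:smooth}
Let $S\in\Pos(\PP,\PSD_3(\R))$ be elementary. If $S(v)$ is a positive multiple of $E_{11}$ for some $v\in\PP$, then $S_{22}$ and $S_{33}$ are linearly dependent.
\end{lem}

\begin{proof}
Let $S=\beta\alpha$ factor through the Lorentzian cone $\LL$. The functionals $\beta_{22},\beta_{33}\in\LL^*$ vanish at $\alpha(v)\neq0$. The elements of $\LL^*$ vanishing at a given non-zero point of $\LL$ all lie on one ray.
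\end{proof}

The next lemma extracts elementary maps with a prescribed corner entry in the limit.

\begin{lem}\label{lem:limit}
Suppose that $(\PP,\PSD_3(\R))$ has the LFP. Let $f\in\Ext(\PP^*)$, and let $(T^n)$ be a sequence of positive maps with $T^n_{11}\to f$. After passing to a subsequence, there are elementary maps $S^n$ such that $S^n_{11}\to f$ and $\ker T^n(v)\subseteq\ker S^n(v)$ for all $v\in\PP$.
\end{lem}

\begin{proof}
By Carath\'eodory's theorem, $T^n=\sum_{k=1}^m S^{n,k}$ with elementary summands and with $m$ independent of $n$. Each summand satisfies the condition on kernels. The functionals $S^{n,k}_{11}\in\PP^*$ are bounded, so we may assume that they converge for each $k$. Their limits add up to the extremal element $f$, so one of them is a positive multiple of $f$. It remains to rescale the corresponding summands.
\end{proof}

\begin{prop}\label{prop:polygon}
If $\PP$ is the cone over a polygon with at least five vertices, then $(\PP,\PSD_3(\R))$ does not have the LFP.
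\end{prop}

\begin{proof}
Let $v_1$ be a vertex with neighbours $v_2$ and $v_3$. Some edge contains none of these three vertices. Let $f$ expose it, and rescale so that $f(v_i)=1$ for $i=1,2,3$. Given $a\in\inter(\PP^*)$, define linear functionals $s$ and $t$ by
\[ s(v_1)=s(v_3)=0,\quad s(v_2)=a(v_2),\qquad t(v_1)=t(v_2)=0,\quad t(v_3)=a(v_3), \]
and set
\[ T=\begin{pmatrix}a&s&t\\ s&s+Nt&0\\ t&0&t+Ns\end{pmatrix}. \]
For $N\geq0$, this matrix is positive semidefinite at $v_1,v_2,v_3$, and
\begin{equation}\label{eq:kernels}
T(v_1)\in\R_+E_{11},\qquad T(v_2)(\epsilon_1-\epsilon_2)=0,\qquad T(v_3)(\epsilon_1-\epsilon_3)=0.
\end{equation}
At all other vertices $a$, $s$ and $t$ are strictly positive, so $T$ is a positive map for large~$N$.

Assume that the LFP holds. Letting $a\to f$ and applying Lemma~\ref{lem:limit}, we get elementary maps $S^n$ satisfying~\eqref{eq:kernels} with $S^n_{11}\to f$. In particular,
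\[ S^n_{ii}(v_i)=S^n_{1i}(v_i)=S^n_{11}(v_i)\longrightarrow1\qquad\text{for }i=2,3. \]
For large $n$ we have $S^n(v_1)\neq0$, so Lemma~\ref{lem:smooth} gives
\[ S^n_{22}(v_3)\,S^n_{33}(v_2)=S^n_{22}(v_2)\,S^n_{33}(v_3)\longrightarrow1. \]
Passing to a subsequence and exchanging the indices $2$ and $3$ if necessary, we may assume that $S^n_{22}(v_3)$ is bounded. Then $S^n_{22}$ is bounded on the basis $v_1,v_2,v_3$. Since
\[ (S^n_{12})^2\leq S^n_{11}S^n_{22}\qquad\text{on }\PP, \]
a subsequence of $(S^n_{12})$ converges to a functional $b$ vanishing on the edge exposed by $f$. Hence $b$ is a multiple of $f$. This contradicts $b(v_1)=0$ and $b(v_2)=1$.
\end{proof}

\begin{prop}\label{prop:disjoint}
If a facet of a proper polyhedral cone $\PP$ is disjoint from a $2$-face, then $(\PP,\PSD_3(\R))$ does not have the LFP.
\end{prop}

\begin{proof}
Let $f$ expose the facet, let $g$ expose the $2$-face $G$, and let $h\in\PP^*$ expose an edge $\cone\{v_1,v_2\}$ of $G$. For a dense set of $a\in\inter(\PP^*)$, the ratio $h/a$ has a unique maximizer $v_3$ among the vertices of $G$. Fix such an $a$. Let $t$ be the positive multiple of $h$ with $t(v_3)=a(v_3)$, and let $s$ be a linear functional with $s(v_1)=s(v_3)=0$ and $s(v_2)=a(v_2)$. Set
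\[ T=\begin{pmatrix}a&s&t\\ s&s+Nt&0\\ t&0&t+N'g\end{pmatrix}. \]
For $N,N'\geq0$, this matrix is positive semidefinite at $v_1,v_2,v_3$. It satisfies~\eqref{eq:kernels} and also $T(v_2)\epsilon_3=0$.

Let $v$ be any other vertex. Then $t(v)>0$, and either $g(v)>0$ or $t(v)<a(v)$. For large $N'$, the principal submatrix of $T(v)$ with indices $\{1,3\}$ is therefore positive definite. Choosing $N$ large afterwards makes $T(v)$ positive definite. So $T$ is a positive map for suitable $N$ and $N'$.

Assume that the LFP holds, and let $a\to f$ along a sequence for which $v_3$ is constant. Since $f(v_i)>0$ for $i=1,2,3$, Lemma~\ref{lem:limit} gives an elementary map $S$ satisfying~\eqref{eq:kernels}, with $S(v_2)\epsilon_3=0$ and $S_{11}(v_i)>0$ for $i=1,2,3$. Then $S(v_1)$ is a positive multiple of $E_{11}$, while
\[ S_{22}(v_2)>0,\qquad S_{33}(v_2)=0,\qquad S_{33}(v_3)>0. \]
Thus $S_{22}$ and $S_{33}$ are linearly independent, contradicting Lemma~\ref{lem:smooth}.
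\end{proof}

For $k\geq l\geq2$, let $\PP_{k,l}\subseteq\R^{k+l-1}$ be the cone generated by vectors $x_1,\dots,x_k$, $y_1,\dots,y_l$ whose only linear relation, up to scaling, is
\[ x_1+\dots+x_k=y_1+\dots+y_l. \]
Note that $\PP_{2,2}\simeq\CC_\square$, and that $\PP_{3,2}$ is the cone over a triangular bipyramid.

\begin{prop}\label{prop:circuit}
If $k\geq3$, then $(\PP_{k,l},\PSD_3(\R))$ does not have the LFP.
\end{prop}

\begin{proof}
The cone $\PP_{3,2}$ is a retract of $\PP_{k,l}$. Indeed, it embeds by fixing $x_1,x_2,y_1$ and sending $x_3\mapsto x_3+\dots+x_k$ and $y_2\mapsto y_2+\dots+y_l$, and a positive left inverse is obtained by sending the additional generators to $0$. So we may assume that $(k,l)=(3,2)$.

Let $\Pi$ be the orthogonal projection onto the line spanned by $\mathbf 1=(1,1,1)$. Define a positive map $T$ by $T(x_i)=E_{ii}$, $T(y_1)=\Pi$ and $T(y_2)=I-\Pi$. If $S$ and $T-S$ are positive, then $S(x_i)=\lambda_iE_{ii}$, $S(y_1)=\mu\Pi$ and $S(y_2)\mathbf 1=0$. Applying both sides of $\sum_i S(x_i)=S(y_1)+S(y_2)$ to $\mathbf 1$ gives $\lambda_i=\mu$ for all $i$. Hence $T$ is extremal, and the LFP would make it elementary. This is impossible by Lemma~\ref{lem:smooth} with $v=x_1$.
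\end{proof}

\subsection{When \texorpdfstring{$\CC=\PSD_3(\R)$}{C is PSD3(R)}}

The faces of a direct sum are the direct sums of faces of the summands. This gives the following properties of a tame cone.
\begin{enumerate}
\item[(T1)] Two non-adjacent vertices are opposite in a quadrilateral $2$-face.
\item[(T2)] Two distinct vertices outside a given facet lie in a quadrilateral $2$-face.
\item[(T3)] If the base is $3$-dimensional, it is a tetrahedron or a pyramid over a quadrilateral.
\end{enumerate}

\begin{prop}\label{prop:tame}
Let $\PP$ be a proper polyhedral cone. If $(\PP,\PSD_3(\R))$ has the LFP, then $\PP$ is tame.
\end{prop}

\begin{proof}
We use induction on the dimension $d$ of a base of $\PP$, the case $d\leq1$ being trivial. By Proposition~\ref{prop:known}(i), we may assume that all retracts of $\PP$ of smaller dimension are tame. This applies to vertex figures and to faces other than $\PP$. We first prove that
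\begin{equation}\label{eq:two}
\text{every facet of $\PP$ contains all but at most two vertices.}
\end{equation}

(i) For $d=2$, this is Proposition~\ref{prop:polygon}.

\smallskip
(ii) Let $d=3$, and let $n_0,n_1,n_2$ be the numbers of vertices, edges and facets. The vertex figures are tame, so each vertex has degree $3$ or $4$. Let $q$ be the number of vertices of degree $4$. From $2n_1=3n_0+q$ and Euler's formula $n_0-n_1+n_2=2$ we get
\[ n_1=3n_2-6-q,\qquad n_0=2n_2-4-q. \]
By Proposition~\ref{prop:disjoint}, no two facets are disjoint. Two distinct facets therefore either share an edge, or form one of the two opposite pairs at a vertex of degree $4$. Counting pairs gives $\binom{n_2}{2}=n_1+2q$, that is,
\[ 2q=(n_2-3)(n_2-4). \]
On the other hand, $2n_1\geq3n_2$ gives $2q\leq3(n_2-4)$. Hence $(n_2,q)$ is $(4,0)$, $(5,1)$ or $(6,3)$. In each case $n_0\leq5$, which implies~\eqref{eq:two}.

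\smallskip
(iii) Let $d\geq4$. Then every $3$-face is tame. By (T3), a quadrilateral $2$-face of a vertex figure $\PP/w$ corresponds to a $3$-face of $\PP$ which is a pyramid with apex $w$ over a quadrilateral.

Suppose that a facet $F$, exposed by $f$, misses at least three vertices. The vertices outside $F$ induce a connected subgraph of the graph of the base. Indeed, each is joined by an $f$-increasing edge path to the face where $f$ is maximal, and the graph of that face is connected. So there are distinct vertices $v_0,v_1,v_2\notin F$ such that $v_0v_1$ and $v_0v_2$ are edges.

Assume first that no $2$-face contains both edges. They then give non-adjacent vertices of $\PP/v_0$. By (T1), some $3$-face is a pyramid with apex $v_0$ over a quadrilateral $v_1wv_2w'$. The triangles $v_0v_1w$ and $v_0v_1w'$ meet $F$ by Proposition~\ref{prop:disjoint}, so $w,w'\in F$. Then the face $F$ contains a diagonal of the quadrilateral, and hence contains $v_1$, a contradiction.

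Assume now that a $2$-face $G$ contains both edges. It has at most four vertices and meets $F$, so it is a quadrilateral $v_0v_1wv_2$ with $w\in F$. The edges $wv_1$ and $wv_2$ give two vertices of $\PP/w$ outside the facet $F/w$. By (T2), these edges lie in a $3$-face which is a pyramid with apex $w$. This $3$-face contains three vertices of $G$, hence all of $G$. But the $2$-faces of a pyramid through its apex are triangles. This contradiction completes the proof of~\eqref{eq:two}.

\smallskip
We finish with a standard argument on linear relations, in the spirit of Gale diagrams. Let $v_1,\dots,v_m$ be the vertices of $\PP$. Define a graph $\Gamma$ on $\{1,\dots,m\}$ by joining $i$ and $j$ when some facet misses exactly $v_i$ and $v_j$. A relation $\sum_i\lambda_iv_i=0$ holds if and only if
\[ \sum_i\lambda_if(v_i)=0\qquad\text{for all }f\in\Ext(\PP^*). \]
By~\eqref{eq:two}, each of these equations involves a single index or the two ends of an edge of $\Gamma$. The restriction of a relation to a connected component of $\Gamma$ is therefore again a relation. It follows that $\PP$ is the direct sum of the cones generated by the components. If there are several components, then $\PP$ is tame by induction.

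If $\Gamma$ is connected, then a relation with one zero coefficient is identically zero. So either there is no non-zero relation and $\PP$ is classical, or there is exactly one up to scaling and it involves every vertex. In the latter case it has at least two coefficients of each sign, because $\PP$ contains no line and the $v_i$ generate distinct extremal rays. After rescaling the vertices, we see that $\PP\simeq\PP_{k,l}$ with $k\geq l\geq2$. Proposition~\ref{prop:circuit} gives $k=l=2$, so $\PP\simeq\CC_\square$.
\end{proof}

\subsection{When \texorpdfstring{$\CC$}{C} is arbitrary: Proof of Theorem \ref{thm:classification}}

A positive map between direct sums is the sum of its blocks, and each block is positive. Hence each of the conditions (1), (2) and (3) implies the LFP, where for (3) we use Proposition~\ref{prop:known}(iv).

Conversely, suppose that $(\PP,\CC)$ has the LFP and that (1) and (2) fail. By Theorem~\ref{thm:square}, the cone $\CC$ is symmetric. By Lemma~\ref{lem:psd-retract} and Proposition~\ref{prop:known}(i), the pair $(\PP,\PSD_3(\R))$ has the LFP. So $\PP$ is tame by Proposition~\ref{prop:tame}, and (3) holds.

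Finally, $(\CC,\PP)$ has the LFP if and only if $(\PP^*,\CC^*)$ does. Since $\CC_\square^*\simeq\CC_\square$, each of the three conditions is invariant under passing to the dual cones. This proves the last assertion. \qed

\begin{example}
There are further pairs with the LFP when neither cone is polyhedral. Let $\mathsf H$ be the cone generated by $\{(1,t,t^2)\st0\leq t\leq1\}$, which is isomorphic to the cone over a half-disc. An element of $\Pos(\mathsf H,\PSD_n(\R))$ is a symmetric matrix polynomial of degree at most $2$ which is positive semidefinite on $[0,1]$. By the matrix Markov--Luk\'acs theorem~\cite{DS02}, it equals $A(t)+t(1-t)B$, where $B\in\PSD_n(\R)$ and $A$ is positive semidefinite on all of $\R$. The first term factors through the Lorentzian cone $\{(x,y,z)\st x,z\geq0,\ y^2\leq xz\}\supseteq\mathsf H$, and the second through $\R_+$. So $(\mathsf H,\PSD_n(\R))$ has the LFP.
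\end{example}

We do not know whether every pair with the LFP contains a symmetric cone. By Theorem~\ref{thm:classification}, this is true as soon as one of the cones is polyhedral.

\section{Application: Incompatible measurements}\label{sec:application}

In a general probabilistic theory, the states form a base $K=\{x\in\CC\st u(x)=1\}$ of a proper cone, where $u\in\inter(\CC^*)$. A two-outcome measurement is described by an \emph{effect}, i.e., an affine function $f:K\to[0,1]$. Two effects $f$ and $g$ are \emph{compatible} on a convex subset $K'\subseteq K$ if some affine function $h$ satisfies
\[ \max(0,f+g-1)\leq h\leq\min(f,g)\qquad\text{on }K'. \]
In quantum theory, incompatibility of two effects can always be detected on a two-level subsystem (compare~\cite{WPF09,Jen18}). Theorem~\ref{thm:square} shows that a geometric form of this fact singles out the cones of Euclidean Jordan algebras.

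\begin{thm}
For a proper cone $\CC$, the following are equivalent.
\begin{enumerate}
\item The cone $\CC$ is symmetric.
\item For every base $K$ of $\CC$, any two effects that are incompatible on $K$ are incompatible on some solid ellipse contained in $K$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the description of incompatibility by witnesses due to Jen\v{c}ov\'a~\cite{Jen18}. Let $\QQ\simeq\CC_\square$ be the cone generated by the vectors $(1,i,j)$ with $i,j\in\{0,1\}$. Extending effects linearly, a base and two effects on it amount to a map $R=(u,f,g)\in\Pos(\CC,\QQ)$ with $u\in\inter(\CC^*)$. Expanding $R$ along the four generators shows that $f$ and $g$ are compatible if and only if $R$ belongs to the cone $\EB(\CC,\QQ)$ of entanglement-breaking maps. By the bipolar theorem, this holds if and only if $\tr(RT)\geq0$ for all $T\in\Pos(\QQ,\CC)$. The same applies to the restriction of $R$ to any closed convex subcone of $\CC$.

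Suppose that $\CC$ is symmetric and that $f$ and $g$ are incompatible. Then $\tr(RT)<0$ for some extremal $T\in\Pos(\QQ,\CC)$. As $R$ is positive, $T$ is not entanglement-breaking, so it has rank $3$. By Proposition~\ref{prop:known}, there is a $3$-dimensional Lorentzian cone $\LL$ with $T(\QQ)\subseteq\LL\subseteq\CC$. Hence $f$ and $g$ are incompatible on the ellipse $\LL\cap K$.

Suppose that $\CC$ is not symmetric. By Theorem~\ref{thm:square}, some $T\in\Pos(\QQ,\CC)$ lies outside the closed convex cone $\LorFact(\QQ,\CC)$. So there is a linear map $R=(u,f,g)$ with $\tr(RT)<0$ and $\tr(RS)\geq0$ for all $S\in\LorFact(\QQ,\CC)$. Testing against maps of rank one shows that $R$ is positive. Adding a small element of $\inter(\CC^*)$ to $u$ preserves these properties, so we may assume that $u$ defines a base $K$. Then $f$ and $g$ are incompatible on $K$. They are compatible on each ellipse in $K$, since $\Pos(\QQ,\LL)\subseteq\LorFact(\QQ,\CC)$ for every Lorentzian subcone $\LL\subseteq\CC$.
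\end{proof}

\end{document}
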